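# A short proof of the infinitary Deligne theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espíndola proved that κ-separable toposes have enough κ-points. We give a short proof from one application of his property T and three textbook facts about sheaves. It uses no syntax, no models or flat functors, no classifying toposes, and no infinitary exactness of sheafification. When T is assumed of the topos, the site need not have any limits. We also prove the logical form of the theorem directly, and answer a question of Espíndola and Kanalas.

## 1. The theorem and its earlier proofs

Throughout, κ is an infinite regular cardinal, and "κ-small" means of size less than κ. A *κ-point* of a Grothendieck topos $\mathcal E$ is a left adjoint functor $p:\mathcal E\to\mathbf{Set}$ that preserves κ-small limits. The topos has *enough* κ-points if they jointly reflect isomorphisms.

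Consider a category with κ-small limits and a class of covering families. A *covering tree* is grown from a root object by two rules:

- Each node carries a covering family, whose domains are the successors of the node.
- At each limit level below κ, every path is continued by its limit.

A *branch* is a path of length κ. A *bar* is a set of nodes that is closed under descendants and meets every branch. Espíndola's exactness property [E, §2.1] is the following.

> **Property T.** For every covering tree of shape $\gamma^{<\kappa}$, where γ is any nonzero cardinal, and every bar, the arrows from the minimal nodes of the bar to the root form a covering family.

This last family is called a *transfinite composite*. In a topos, "covering" means jointly epimorphic. A *κ-topology* is a Grothendieck topology that has a basis with property T.

**Theorem 1.** *Let $(C,J)$ be a small site whose hom-sets have at most κ elements, and let $G$ be a set of at most κ covering sieves. Suppose that either*

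*(a) $J$ is the least topology containing $G$, and $\mathrm{Sh}(C,J)$ has property T; or*

*(b) $C$ has κ-small limits, and $J$ is the least κ-topology containing $G$.*

*Then $\mathrm{Sh}(C,J)$ has enough κ-points.*

The main theorem of [E] says that κ-separable toposes have enough κ-points when $\kappa^{<\kappa}=\kappa$. It is the special case in which $C$ has κ-small limits and at most κ arrows. The abstract of [E] imposes T on the topos, as in (a). The body also generates topologies by transfinite composition, as in (b). For a given site these readings differ (Remark 3), so we prove both.

### Earlier proofs

The theorem descends from Deligne's theorem on coherent toposes [SGA4, VI.9]. For κ = ω, the result on separable toposes is due to Makkai and Reyes [MR, 6.2.4]. See [dB] for a recent proof of its logical form. I know of three proofs for general κ.

1. **Espíndola [E]** passes to a syntactic category, builds a transfinite Beth model, and extracts set-valued models from its branches. A classifying topos theorem turns the models into κ-points.
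2. **Espíndola and Kanalas [EK, Theorem 5.4]** prove case (b). This is the simplest earlier proof I know. They remove the logic and the assumption $\kappa^{<\kappa}=\kappa$. A branch of a tree gives a limit-preserving functor on the site. To relate such functors to κ-points, they develop the theory of classifying κ-toposes: sheafification preserves κ-small limits, and the sheaf topos inherits T and has a universal property [EK, §3].
3. **Di Liberti and Rogers [DR]** extend Deligne's method of successively improving points of a presheaf topos. They obtain a generalization of (b) to "κ-woven" sites with limits of chains of length less than κ.

### What is new

I keep Espíndola's idea of a tree that treats the generating covers according to a diagonal schedule. I also use the classical description of a point by a system of neighbourhoods [SGA4, IV.6.8].

The simplification is to go from a branch $(U_\alpha)$ straight to the functor $\operatorname{colim}_\alpha\mathrm{Hom}(U_\alpha,-)$ on the whole topos, without constructing a model on the site.

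- This functor visibly preserves κ-small limits, so the theory of classifying κ-toposes is not needed.
- The sieves that the branch meets form a topology, by an argument that uses only composition of arrows. So it suffices to meet the generators. No flatness, pullbacks or description of general covers is needed.
- The tree is rooted at the section that we want to separate from a subsheaf, so conservativity is immediate.

In case (a) the tree is grown in the topos itself, and the site needs no limits. To my knowledge this generality is new, as is the consequence in §5. The proof of Theorem 1 is complete at the end of §3.

## 2. Preliminaries

Let $\mathcal E=\mathrm{Sh}(C,J)$, and let $\ell:C\to\mathcal E$ be the sheafified Yoneda functor. For $U,X\in\mathcal E$ write $X(U)=\mathrm{Hom}(U,X)$, so that $X(\ell c)=X(c)$. We use three facts that hold for every site. See [MM, III.5 and III.7] for the first two.

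**(F1)** Let $R$ be a covering sieve on $c$, and let $h:U\to\ell c$. The arrows $k:\ell d\to U$ such that $hk=\ell f$ for some $f:d\to c$ in $R$ are jointly epimorphic. Indeed, $\ell c$ is the sheafification of $R$, so the image under $h$ of any section of $U$ comes locally from $R$.

**(F2)** Let $(Y_i\to Y)$ be jointly epimorphic, and let $y\in Y(c)$. The arrows $d\to c$ along which the restriction of $y$ lifts to some $Y_i$ form a covering sieve.

**(F3)** A functor $p:\mathcal E\to\mathbf{Set}$ that preserves finite limits and jointly epimorphic families has a right adjoint. Indeed, for each set $S$, the functor $\mathbf{Set}(p(-),S)$ is a sheaf for the canonical topology on $\mathcal E$, and all such sheaves are representable [J, C2.2.7].

We use T in contrapositive form.

**Lemma 2.** *Suppose T holds in $\mathcal E$, or for a basis of $J$ in $C$, and take a covering tree there. Let $A\subseteq X$ be a subsheaf, and let $x$ be a section of $X$ over the root that is not in $A$. Then there is a branch along which no restriction of $x$ is in $A$.*

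*Proof.* Over a node that carries the empty family, $x$ restricts into $A$. Continue the tree from such nodes by identity arrows. Then repeat members of families, with their subtrees, to give the tree the shape $\gamma^{<\kappa}$.

If the nodes over which $x$ restricts into $A$ formed a bar, then by T the section $x$ would be locally in $A$, hence in $A$. So some branch avoids these nodes, and it is a copy of a branch of the original tree. ∎

## 3. Proof of Theorem 1

Let $A\subseteq X$ be a proper subsheaf, and choose $x\in X(c_0)\setminus A(c_0)$. We construct a κ-point $p$ with $p(A)\ne p(X)$. This suffices: if an arrow is not invertible, then its image or its diagonal is a proper subobject, and points preserve images and diagonals.

### Case (a)

**Step 1. Choose a branch.** Each object $c$ carries at most κ sieves of the form $g^*R=\{f: gf\in R\}$ with $R\in G$. List them, together with the maximal sieve, as $R(c,\xi)$ for $\xi<\kappa$, allowing repetitions.

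Let $I$ consist of $0$ and the successor ordinals below κ. Fix a surjection $\alpha\mapsto(\beta_\alpha,\xi_\alpha)$ from κ onto $I\times\kappa$ with $\beta_\alpha\le\alpha$. To get one, list each pair κ times and replace the entries with $\beta_\alpha>\alpha$ by $(0,0)$.

Grow a covering tree in $\mathcal E$ from $\ell c_0$. Each node at a level in $I$ will be $\ell c$ for a specified object $c$. Given a node $U$ at level α, let $h:U\to\ell c$ be the arrow to its ancestor at level $\beta_\alpha$. Cover $U$ by the family that (F1) gives for $h$ and $R(c,\xi_\alpha)$.

Lemma 2 yields a branch $(u_{\alpha\beta}:U_\alpha\to U_\beta)_{\beta\le\alpha<\kappa}$ along which no restriction of $x$ is in $A$. Write $U_\alpha=\ell c_\alpha$ for $\alpha\in I$.

For $\beta\le\alpha$ in $I$, call an arrow $f:c_\alpha\to c_\beta$ of $C$ a *transition* from α to β if $\ell f=u_{\alpha\beta}$. Identities are transitions, and transitions compose. Looking at level $\alpha+1$, where $(\beta_\alpha,\xi_\alpha)=(\beta,\xi)$, we see that
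$$\text{each sieve } R(c_\beta,\xi) \text{ contains a transition to } \beta. \tag{1}$$

**Step 2. The branch meets every cover.** Let $J'$ consist of the sieves $R$, on any object $c$, with the following property:

> for every $\beta\in I$ and every $g:c_\beta\to c$, there is a transition $f$ to β with $gf\in R$.

Clearly $J'$ contains the maximal sieves and is stable under pullback. For transitivity, let $R\in J'$, and let $S$ be a sieve on the same object with $e^*S\in J'$ for all $e\in R$. Given $g$, choose a transition $f$ from some α with $gf\in R$. Apply the property of $(gf)^*S$ to the identity of $c_\alpha$. This gives a transition $f'$ to α with $gff'\in S$. Hence $S\in J'$.

So $J'$ is a topology. It contains $G$ by (1), and therefore $J\subseteq J'$. Taking $g$ to be an identity gives
$$\text{every covering sieve on } c_\beta \text{ contains a transition to } \beta. \tag{2}$$

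**Step 3. The branch is a κ-point.** Put
$$p(Y)=\operatorname*{colim}_{\alpha\in I}\ \mathrm{Hom}(U_\alpha,Y).$$
This is a κ-filtered colimit of representable functors, so it preserves κ-small limits.

Let $(Y_i\to Y)$ be jointly epimorphic, and represent an element of $p(Y)$ by $y:U_\beta\to Y$ with $\beta\in I$. By (F2) and (2), some $y\,u_{\alpha\beta}$ lifts to some $Y_i$. So the maps $p(Y_i)\to p(Y)$ are jointly surjective. By (F3), $p$ is a κ-point.

Finally, no $x\,u_{\alpha0}$ factors through $A$. So the class of $x$ lies in $p(X)\setminus p(A)$. ∎

### Case (b)

The same proof works with two changes.

*First, grow the tree in $C$, from $c_0$.* Given a node $d$ at level α, let $h:d\to c$ be the arrow to its ancestor at level $\beta_\alpha$. Cover $d$ by a basic family contained in $h^*R(c,\xi_\alpha)$. Lemma 2 gives a branch $(v_{\alpha\beta}:c_\alpha\to c_\beta)$. Put $U_\alpha=\ell c_\alpha$ and $u_{\alpha\beta}=\ell v_{\alpha\beta}$, and let the transitions be just the arrows $v_{\alpha\beta}$ with $\alpha,\beta\in I$. As before, (1) holds and $J'$ is a topology containing $G$.

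*Second, to conclude that $J\subseteq J'$, check that the $J'$-covering families have property T.* Take a covering tree $V$ for these families, a bar, and an arrow $g:c_\beta\to V_\emptyset$ to the root, with $\beta\in I$. Starting from $g_0=g$, we construct a branch $(t_\eta)_{\eta<\kappa}$ of $V$ and arrows $g_\eta:c_{\alpha_\eta}\to V_{t_\eta}$ that commute with the transitions and the arrows of $V$.

- At a successor step, the definition of $J'$ gives a transition $f$ such that $g_\eta f$ factors through a successor of $t_\eta$. Take this successor and this factorization.
- At a limit step η, regularity gives an index $\alpha_\eta\in I$ above all the earlier ones. The arrows $g_\zeta v_{\alpha_\eta\alpha_\zeta}$, for $\zeta<\eta$, form a cone. Let $g_\eta$ be the induced arrow to the limit $V_{t_\eta}$.

Let $t_\eta$ be the first node of this branch in the bar. Then $g\,v_{\alpha_\eta\beta}$ factors through $V_{t_\eta}\to V_\emptyset$. So the transfinite composite is $J'$-covering.

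Thus $J\subseteq J'$, statement (2) holds, and Step 3 is unchanged. ∎

The $J'$-covering families themselves form a basis with property T. So the proof applies equally if one defines $J$ by the least basis with property T that contains κ given families.

**Remark 3.** Property T for the topos does not imply it for the site. Let κ be uncountable, let $C$ be the complete chain $0>1>2>\dots>\infty$, and let the arrows $n+1\to n$ generate $J$ as singleton covers. Then $\mathrm{Sh}(C,J)$ is the arrow category of $\mathbf{Set}$, which has T. But the transfinite composite $\infty\to0$ is not a cover.

## 4. The logical form

In [E], the theorem on points is deduced from a completeness theorem. Our proof did not need it, but the same schedule proves it directly by Henkin's method of witnesses.

We use the calculus of [E, §1.1]. Formulas are built from atomic formulas of κ-small arity by κ-small conjunctions, κ-small blocks of existential quantifiers, and arbitrary disjunctions. Contexts are κ-small, and there are κ variables of each sort.

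Besides the usual rules of geometric logic, the calculus has *rule T*. It concerns formulas $\varphi_t$, for $t\in\gamma^{<\kappa}$, whose sets of free variables $\mathbf y_t$ increase along paths and are unions at limit levels. Its premises are:

- $\varphi_t\vdash\bigvee_s\exists(\mathbf y_s\setminus\mathbf y_t)\,\varphi_s$, where $s$ ranges over the successors of $t$;
- at limit levels, $\varphi_t$ is equivalent to the conjunction of its predecessors.

Its conclusion, with $t$ ranging over the minimal nodes of a bar, is
$$\varphi_\emptyset\vdash\bigvee_t\exists(\mathbf y_t\setminus\mathbf y_\emptyset)\bigwedge_{\beta<\mathrm{length}(t)}\varphi_{t|(\beta+1)}.$$

**Theorem 4 (Espíndola).** *Assume $\kappa^{<\kappa}=\kappa$. Let $\mathbb T$ be a theory with at most κ axioms, in a signature of size at most κ. If $\varphi\vdash_{\mathbf x}\psi$ is not derivable from $\mathbb T$, then it fails in a set-valued model of $\mathbb T$.*

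*Proof.* A *task* is either a pair $(\beta,i)\in\kappa\times\kappa$, or an axiom $\eta\vdash_{\mathbf z}\zeta$ together with a tuple of terms $\mathbf s$ for $\mathbf z$. Since $\kappa^{<\kappa}=\kappa$, there are κ tasks. Assign one to each level $\alpha<\kappa$, so that each task occurs unboundedly often.

We build a tree in which each node $t$ has a context $\mathbf y_t$ and a formula as its label. Let $\varphi_t$ be the conjunction of the labels up to and including $t$, together with the equations $y=y$ for $y\in\mathbf y_t$. The root has context $\mathbf x$ and label φ. A limit node has the union of the earlier contexts and label ⊤. The successors of a node $t$ at level α depend on the task at α.

- Suppose the task is $(\eta\vdash_{\mathbf z}\zeta,\ \mathbf s)$, the variables of $\mathbf s$ lie in $\mathbf y_t$, and $\varphi_t\vdash_{\mathbf y_t}\eta[\mathbf s/\mathbf z]$ is derivable. Add one successor, labelled $\zeta[\mathbf s/\mathbf z]$.
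- Suppose the task is $(\beta,i)$ with $\beta\le\alpha$. Let θ be the label of the ancestor at level β.
  - If θ is a conjunction with an $i$-th conjunct, add one successor labelled by that conjunct.
  - If θ is a nonempty disjunction, add one successor labelled by each disjunct.
  - If θ is $\exists\mathbf z\,\chi$, add one successor labelled $\chi[\mathbf z'/\mathbf z]$, where $\mathbf z'$ are fresh variables added to the context.
- In all other cases, add one successor labelled ⊤.

Repeat successors to obtain the shape $\gamma^{<\kappa}$. The premises of rule T are derivable, using distributivity and the Frobenius axiom. If the nodes with $\varphi_t\vdash_{\mathbf y_t}\psi$ derivable formed a bar, rule T would give $\varphi\vdash_{\mathbf x}\psi$. So we can fix a branch with no such node.

Call θ *eventual* if $\varphi_t\vdash_{\mathbf y_t}\theta$ is derivable for some $t$ on the branch, and hence for all later $t$. By regularity, eventual formulas are closed under κ-small conjunctions. Neither ψ nor ⊥ is eventual.

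Let $M$ consist of the terms in the variables of the branch, modulo eventual equality. Let an atomic formula hold in $M$ when it is eventual. By the equality axioms, $M$ is a well-defined structure. Interpret each variable by its own class. Two inductions on formulas give:

1. *Every true formula is eventual.* For conjunctions use the closure just noted. For disjunctions and existential formulas use the introduction rules, since every witness is a term.
2. *Every label on the branch is true.* Labels are eventual, which settles the atomic case and excludes the empty disjunction. Otherwise the tasks $(\beta,i)$ put on the branch every conjunct, some disjunct, or a witnessing instance.

Suppose an instance of the antecedent of an axiom is true. By 1 it is eventual. Its task occurs unboundedly often, so the matching instance of the consequent is a label, and is true by 2. Thus $M\models\mathbb T$. Finally, φ holds at $\mathbf x$ by 2, and ψ fails at $\mathbf x$ by 1. ∎

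## 5. A by-product

Espíndola and Kanalas ask whether a topos that has property T for every κ must be a presheaf topos [EK, Question 3.5]. They prove this for localic toposes. Since Theorem 1(a) needs no limits in the site, we can keep the site fixed while κ grows. This shows that the answer is yes.

**Corollary 5.** *Let $\mathcal E$ be a Grothendieck topos with a full generating subcategory $C$ that has at most λ arrows, where λ is infinite. If $\mathcal E$ has property T for some regular $\kappa>2^\lambda$, then $\mathcal E$ is a presheaf topos.*

*Proof.* By the comparison lemma [J, C2.2.3], $\mathcal E\simeq\mathrm{Sh}(C,J)$ for the induced topology $J$. There are at most $2^\lambda$ sieves, so Theorem 1(a) applies with $G=J$.

Let $p$ be one of the points constructed in §3. For $c\in C$, the set $p(c)$ is a κ-filtered colimit of sets of size at most λ. Since $\lambda^+<\kappa$, any $\lambda^+$ of its elements would come from a single stage. Hence $|p(c)|\le\lambda$.

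The category of pairs $(c,z)$ with $z\in p(c)$ is therefore κ-small, and $p$ preserves the limit $P=\lim_{(c,z)}c$. So there is $w\in p(P)$ whose $(c,z)$-component is $z$. As for any point, $p\cong\operatorname{colim}_{(c,z)}\mathrm{Hom}(c,-)$. The projections of $P$ and the element $w$ give maps
$$p\to\mathrm{Hom}(P,-)\to p$$
whose composite is the identity. Since idempotents split, $p\cong\mathrm{Hom}(Q,-)$ for some object $Q$.

Each such $Q$ is a retract of an object of $C$, because $p$ preserves jointly epimorphic families. We thus have a set of objects whose hom-functors preserve colimits and jointly reflect isomorphisms. By Bunge's theorem [K, Theorem 5.26], a cocomplete category with such a set of objects is a presheaf category. ∎
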